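\documentclass{amsart}
\title{A direct proof of the Nakayama functor formula for monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\radj}{\mathrm{ra}}
\newcommand{\rradj}{\mathrm{rra}}
\newcommand{\ladj}{\mathrm{la}}
\newcommand{\lladj}{\mathrm{lla}}
\newcommand{\bfk}{\Bbbk}
\newcommand{\lmod}[1]{{#1}\text{\rm -mod}}
\newcommand{\Nak}{\mathbb{N}}
\newcommand{\Free}{\mathbb{F}}
\newcommand{\Forg}{\mathbb{U}}
\newcommand{\can}{\boldsymbol{\phi}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bT}{\mathbf{T}}
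\newcommand{\bM}{\mathbf{M}}
\newcommand{\bX}{\mathbf{X}}

\begin{document}

\begin{abstract}
  Shimizu computed the Nakayama functor of the category of modules over a linear monad on a finite abelian category, provided that the monad has a double left adjoint and a double right adjoint. We give a short proof of his formula by writing down the universal dinatural transformation and checking its universal property from the associative and unit laws. The double right adjoint is not needed. After a reformulation of the formula, the same proof applies to every linear exact monad.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\bfk$ be a field, and let $(-)^*$ stand for the $\bfk$-linear dual. The Nakayama functor of a finite-dimensional algebra $A$ is the endofunctor $A^* \otimes_A (-)$ of the category $\lmod{A}$ of its finite-dimensional left modules. Fuchs, Schaumann and Schweigert \cite{FSS} found a description of this functor in which $A$ does not appear. For a finite abelian category $\cM$, it reads
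\begin{equation}
  \label{eq:coend}
  \Nak_{\cM}(M) = \int^{X \in \cM} \Hom_{\cM}(M, X)^* \otimes X
  \quad (M \in \cM).
\end{equation}
We indicate left and right adjoints by the superscripts $\ladj$ and $\radj$, and double adjoints by $\lladj$ and $\rradj$. To a linear functor $G : \cM \to \cN$ between finite abelian categories having a triple right adjoint, the same authors attached a canonical isomorphism
\begin{equation}
  \label{eq:can}
  \can_G : G^{\rradj} \circ \Nak_{\cM} \to \Nak_{\cN} \circ G.
\end{equation}

Let $\bT = (T, \mu, \eta)$ be a linear monad on $\cM$ for which $T^{\radj}$ and $T^{\lladj}$ exist. Shimizu \cite{Shi} considered the following two functors. The first one,
\begin{equation}
  \label{eq:tensor}
  \bT^{\ladj} \otimes_{\bT} (-) : \lmod{\bT} \to \lmod{\bT^{\lladj}},
\end{equation}
comes from the $\bT^{\lladj}$-$\bT$-bimodule structure that $\mu$ induces on $T^{\ladj}$. The second one is the lift of $\Nak_{\cM}$ given by
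\begin{equation}
  \label{eq:lift}
  \lmod{\bT^{\lladj}} \to \lmod{\bT}, \quad
  (W, c) \mapsto \big( \Nak_{\cM}(W), \ \Nak_{\cM}(c) \circ \can_{T^{\lladj}}(W) \big).
\end{equation}
Our purpose is to give a short proof of the following theorem.

\begin{theorem}[$=$ Theorem \ref{thm:main}]
  \label{thm:intro}
  Let $\bT$ be a linear monad on a finite abelian category such that $T^{\radj}$ and $T^{\lladj}$ exist. Then \eqref{eq:tensor} followed by \eqref{eq:lift} is the Nakayama functor of $\lmod{\bT}$.
\end{theorem}

With the additional hypothesis that $T^{\rradj}$ exists, this is the main result of \cite{Shi} (Theorem 1.1 $=$ Theorem 4.5 there), where it is applied to centers of bimodule categories and to duals of finite tensor categories.

The proof in \cite{Shi}, which is the only earlier one we know, runs as follows. Let $\Free$ and $\Forg$ be the free and the forgetful functor of $\bT$. The isomorphism $\can_{\Free^{\ladj}}$ identifies the underlying objects of the two sides, and the difficulty is to compare the actions of $\bT$. To do so, one describes $\Forg^{\radj}$, shows that $\Free^{\ladj} \Free \cong T^{\ladj}$ respects the actions of $\bT^{\lladj}$, and relates $\can_{\Free^{\ladj}}$, $\can_{\Free}$ and $\can_{T^{\ladj}}$ through the naturality and the coherence of \eqref{eq:can} in $G$. This settles the case of free modules, and a free presentation gives the general case. The functor $T^{\rradj}$ is needed to form $\can_{\Free}$, and it is suggested in \cite[Section 1]{Shi} that an argument avoiding this isomorphism could need fewer hypotheses.

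We do not compare two actions. Instead, we show that the module $(V, \rho)$ which the formula assigns to $\bM \in \lmod{\bT}$ has the universal property of the coend \eqref{eq:coend}. Put $W = \bT^{\ladj} \otimes_{\bT} \bM$, so that $V = \Nak_{\cM}(W)$. A morphism $g : W \to X$ in $\cM$ corresponds to a module morphism $\widehat{g} : \bM \to \Free(X)$. For a module $\bX = (X, a_X)$, we thus have a linear map
\begin{equation*}
  \Hom_{\cM}(W, X) \to \Hom_{\bT}(\bM, \bX), \quad g \mapsto a_X \circ \widehat{g}.
\end{equation*}
(For representations of a finite group, this is the familiar sum of the conjugates of a linear map.) Its dual, followed by the structure map of the coend $V$, is a map
\begin{equation*}
  j : \Hom_{\bT}(\bM, \bX)^* \to \Hom_{\cM}(X, V).
\end{equation*}
The associative law $a_X \circ \mu_X = a_X \circ T(a_X)$ shows that the values of $j$ are module morphisms, and the unit laws show that $j$ is universal. Of the isomorphism \eqref{eq:can} we use only the definition, and only for the functor $G = T^{\lladj}$ that occurs in the statement. Its invertibility, its naturality in $G$ and its coherence are not used.

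The correspondence $g \mapsto \widehat{g}$ is due to Shimizu \cite[Lemma 4.3]{Shi}, and we include its proof. Our check of universality combines two standard arguments, both carried out in full below: moving an adjunction across a coend, as in Brugui\`eres and Virelizier \cite[Section 3]{BV}, and lifting a colimit preserved by a monad to its modules \cite[\S4.3]{Bor}. Computations of \eqref{eq:can} on the components of the coend also occur in work on modified traces \cite{SS,SW}.

\subsection{Organization of this paper}

In Section~\ref{sec:prelim}, we rewrite the definitions of \eqref{eq:coend} and \eqref{eq:can} in terms of linear forms on Hom spaces.

In Section~\ref{sec:monads}, we spell out the functors \eqref{eq:tensor} and \eqref{eq:lift} and prove Theorem~\ref{thm:intro}.

In Section~\ref{sec:exact}, which is not needed for Theorem~\ref{thm:intro}, we observe that the proof covers all linear exact monads (Theorem~\ref{thm:exact}). An example shows that each weakening of the hypotheses is strict.

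\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic notations}

We follow \cite{Mac} for adjunctions, monads and coends. The field $\bfk$ is arbitrary. A linear category is called \emph{finite abelian} if it is equivalent to $\lmod{A}$ with $A$ a finite-dimensional algebra.

A family of morphisms $e_i : X_i \to V$ is \emph{jointly epic} if two morphisms out of $V$ are equal as soon as their composites with every $e_i$ are equal. By transposing along the adjunction, one sees that a functor having a right adjoint preserves jointly epic families.

A \emph{module} over a monad $\bT = (T, \mu, \eta)$ is a pair $\bX = (X, a_X : T(X) \to X)$ with $a_X \circ \mu_X = a_X \circ T(a_X)$ and $a_X \circ \eta_X = \id_X$. We write $\lmod{\bT}$ for the category of modules, $\Hom_{\bT}$ for its Hom functor, and $\Free(X) = (T(X), \mu_X)$ for the free module on $X$. The action $a_X$ is a module morphism $\Free(X) \to \bX$.

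\subsection{Nakayama functor}

Let $\cM$ be a finite abelian category, and let $M, Z \in \cM$. By an \emph{$M$-cowedge with vertex $Z$} we mean a family of linear maps
\begin{equation*}
  t : \Hom_{\cM}(M, X)^* \to \Hom_{\cM}(X, Z) \quad (X \in \cM)
\end{equation*}
such that $t(\kappa) \circ f = t(\kappa(f \circ -))$ for all $\kappa \in \Hom_{\cM}(M, X)^*$ and $f : Y \to X$. By the defining property of the copower $\otimes$, this is just a dinatural family of morphisms $\Hom_{\cM}(M, X)^* \otimes X \to Z$.

Definition \eqref{eq:coend} therefore says that $\Nak_{\cM}(M)$ is the vertex of a universal $M$-cowedge, which we write as $\kappa \mapsto [\kappa]$. Thus every linear form $\kappa$ on $\Hom_{\cM}(M, X)$ gives a morphism $[\kappa] : X \to \Nak_{\cM}(M)$, we have
\begin{equation}
  \label{eq:bracket}
  [\kappa] \circ f = [\, g \mapsto \kappa(f \circ g) \,] \quad (f : Y \to X),
\end{equation}
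and every $M$-cowedge is of the form $\kappa \mapsto h \circ [\kappa]$ for a unique morphism $h$. In particular, the morphisms $[\kappa]$ are jointly epic. On a morphism $m : M \to M'$, the Nakayama functor is defined by
\begin{equation}
  \label{eq:on-morphisms}
  \Nak_{\cM}(m) \circ [\kappa] = [\, g \mapsto \kappa(g \circ m) \,].
\end{equation}

\subsection{The canonical isomorphism}

Let $G : \cM \to \cN$ be as in \eqref{eq:can}. Denote by $\iota$ the unit of $G \dashv G^{\radj}$ and by $\varepsilon$ the counit of $G^{\radj} \dashv G^{\rradj}$. By definition (see \cite[Theorem 3.18]{FSS} and \cite[\S3.1]{Shi}), $\can_G(M)$ is the composite
\begin{align*}
  G^{\rradj} \Nak_{\cM}(M)
  & \cong \textstyle \int^{X \in \cM} \Hom_{\cM}(M, X)^* \otimes G^{\rradj}(X) \\
  & \cong \textstyle \int^{Y \in \cN} \Hom_{\cM}(M, G^{\radj}(Y))^* \otimes Y
  \cong \Nak_{\cN} G(M).
\end{align*}
The first step regards $G^{\rradj} \Nak_{\cM}(M)$ as a coend by means of the morphisms $G^{\rradj}([\kappa])$. The second maps the component at $X$ to the component at $Y = G^{\rradj}(X)$ by $\kappa \mapsto \kappa(\varepsilon_X \circ -)$. The third is induced by the adjunction bijection $f \mapsto G^{\radj}(f) \circ \iota_M$. In our notation, the definition is therefore
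\begin{equation}
  \label{eq:can-def}
  \can_G(M) \circ G^{\rradj}([\kappa])
  = [\, f \mapsto \kappa(\varepsilon_X \circ G^{\radj}(f) \circ \iota_M) \,],
\end{equation}
where $\kappa \in \Hom_{\cM}(M, X)^*$ and $f$ runs over $\Hom_{\cN}(G(M), G^{\rradj}(X))$.

\section{Nakayama functor for monads}
\label{sec:monads}

\subsection{The left adjoint of a monad}
\label{subsec:left-adjoint}

Let $\bT = (T, \mu, \eta)$ be a linear monad on a finite abelian category $\cM$, and suppose that $L = T^{\ladj}$ exists. We write $f \mapsto f^{\sharp}$ for the linear bijection $\Hom_{\cM}(L(X), Y) \to \Hom_{\cM}(X, T(Y))$ and $g \mapsto g^{\flat}$ for its inverse. Its naturality is the rule
\begin{equation}
  \label{eq:sharp}
  (h \circ f \circ L(k))^{\sharp} = T(h) \circ f^{\sharp} \circ k.
\end{equation}

The multiplication $\mu$ has two transposes $b : LT \to L$ and $\delta : L \to LL$, given by $b_X^{\sharp} = \mu_{L(X)} \circ T(\id_{L(X)}^{\sharp})$ and $\delta_X^{\sharp} = \mu_{LL(X)} \circ \id_{LL(X)}^{\sharp\sharp}$. The first is the right action of $\bT$ on $L$ used in \cite[\S4.2]{Shi}. The second is $\mu^{\ladj}$, the comultiplication of the adjoint comonad \cite{EM}. By \eqref{eq:sharp} and the naturality of $\mu$, we have
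\begin{equation}
  \label{eq:b-delta}
  (f \circ b_X)^{\sharp} = \mu_Y \circ T(f^{\sharp})
  \quad \text{and} \quad
  (e \circ \delta_X)^{\sharp} = \mu_Y \circ e^{\sharp\sharp}
\end{equation}
for $f : L(X) \to Y$ and $e : LL(X) \to Y$.

Fix a module $\bM = (M, a_M)$. The object $W = \bT^{\ladj} \otimes_{\bT} \bM$ is defined as the coequalizer $\pi : L(M) \to W$ of $b_M$ and $L(a_M)$. For $g : W \to X$, we set
\begin{equation*}
  \widehat{g} = (g \circ \pi)^{\sharp} : M \to T(X).
\end{equation*}

\begin{lemma}
  \label{lem:hat}
  With this notation, the following hold.
  \begin{enumerate}
  \item[(a)] The map $g \mapsto \widehat{g}$ is a linear bijection $\Hom_{\cM}(W, X) \to \Hom_{\bT}(\bM, \Free(X))$, and $\widehat{f \circ g} = T(f) \circ \widehat{g}$ for $f : X \to Y$.
  \item[(b)] There is a unique $\gamma : W \to L(W)$ with $\gamma \circ \pi = L(\pi) \circ \delta_M$. It satisfies $\widehat{g^{\flat} \circ \gamma} = \mu_X \circ \widehat{g}$ for all $g : W \to T(X)$.
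  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) By \eqref{eq:sharp} and \eqref{eq:b-delta}, a morphism $f : L(M) \to X$ satisfies $f \circ b_M = f \circ L(a_M)$ if and only if $\mu_X \circ T(f^{\sharp}) = f^{\sharp} \circ a_M$. So $f$ factors through $\pi$ exactly when $f^{\sharp}$ is a module morphism. The last assertion is a case of \eqref{eq:sharp}.

  (b) For $g : W \to T(X)$, we have $(g^{\flat} \circ L(\pi))^{\sharp} = g \circ \pi$, and hence \eqref{eq:b-delta} gives
  \begin{equation*}
    (g^{\flat} \circ L(\pi) \circ \delta_M)^{\sharp} = \mu_X \circ \widehat{g}.
  \end{equation*}
  The right-hand side is a module morphism. Taking $g^{\flat} = \id_{L(W)}$, we see from (a) that $L(\pi) \circ \delta_M$ factors uniquely as $\gamma \circ \pi$. The display is then the required identity.
\end{proof}

\subsection{The action in the formula}

Suppose now that $S = T^{\lladj}$ and $T^{\radj}$ exist, and let $\iota$ be the unit of $S \dashv L$. In \cite[\S\S4.1--4.2]{Shi}, the left action $\ell : SL \to L$ is defined as the transpose of $\delta$ under $S \dashv L$, and the functor \eqref{eq:tensor} sends $\bM$ to $(W, c)$, where $c \circ S(\pi) = \pi \circ \ell_M$. The transpose of this equation is $L(c) \circ \iota_W \circ \pi = L(\pi) \circ \delta_M$. In other words, $c$ is the unique morphism with
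\begin{equation*}
  L(c) \circ \iota_W = \gamma.
\end{equation*}
Applying \eqref{eq:lift} to $(W, c)$, we obtain
\begin{equation*}
  V = \Nak_{\cM}(W), \qquad \rho = \Nak_{\cM}(c) \circ \can_S(W) : T(V) \to V.
\end{equation*}
Let $\kappa \in \Hom_{\cM}(W, X)^*$. For $G = S$, the right-hand side of \eqref{eq:can-def} at $W$ is $[\, f \mapsto \kappa(f^{\flat} \circ \iota_W) \,]$. Moreover, $(g \circ c)^{\flat} \circ \iota_W = g^{\flat} \circ L(c) \circ \iota_W = g^{\flat} \circ \gamma$ for $g : W \to T(X)$. Hence \eqref{eq:on-morphisms} yields
\begin{equation}
  \label{eq:rho}
  \rho \circ T([\kappa]) = [\, g \mapsto \kappa(g^{\flat} \circ \gamma) \,].
\end{equation}
This equation is all that we shall use about $\rho$.

\subsection{The universal property}

We can now prove the main result.

\begin{theorem}
  \label{thm:main}
  Let $\bT$ be a linear monad on a finite abelian category $\cM$ such that $T^{\radj}$ and $T^{\lladj}$ exist. Then the composite $\bM \mapsto (V, \rho)$ of \eqref{eq:tensor} and \eqref{eq:lift} is the Nakayama functor of $\lmod{\bT}$.
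\end{theorem}

\begin{proof}
  For a module $\bX = (X, a_X)$ and $\lambda \in \Hom_{\bT}(\bM, \bX)^*$, define
  \begin{equation*}
    j(\lambda) = [\, g \mapsto \lambda(a_X \circ \widehat{g}) \,] : X \to V.
  \end{equation*}
  By \eqref{eq:bracket} and Lemma~\ref{lem:hat}(a), every morphism $f : Y \to X$ in $\cM$ satisfies
  \begin{equation}
    \label{eq:j-f}
    j(\lambda) \circ f = [\, g \mapsto \lambda(a_X \circ T(f) \circ \widehat{g}) \,].
  \end{equation}

  \emph{Step 1: $j$ is an $\bM$-cowedge in $\lmod{\bT}$ with vertex $(V, \rho)$.}
  We apply \eqref{eq:rho} with Lemma~\ref{lem:hat}(b), then the associative law, and then \eqref{eq:j-f}:
  \begin{equation}
    \label{eq:assoc}
    \begin{aligned}
      \rho \circ T(j(\lambda))
      & = [\, g \mapsto \lambda(a_X \circ \mu_X \circ \widehat{g}) \,] \\
      & = [\, g \mapsto \lambda(a_X \circ T(a_X) \circ \widehat{g}) \,]
      = j(\lambda) \circ a_X.
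    \end{aligned}
  \end{equation}
  For $X \in \cM$ and $\kappa \in \Hom_{\cM}(W, X)^*$, let $\widehat{\kappa}$ be the linear form on $\Hom_{\bT}(\bM, \Free(X))$ with $\widehat{\kappa}(\widehat{g}) = \kappa(g)$. Since $\mu_X \circ T(\eta_X) = \id$, equation \eqref{eq:j-f} gives
  \begin{equation*}
    j(\widehat{\kappa}) \circ \eta_X = [\kappa].
  \end{equation*}
  Thus the morphisms $j(\lambda)$ are jointly epic in $\cM$. As $T^{\radj}$ exists, so are their images under $T$ and under $TT$. Now \eqref{eq:assoc} gives $\rho \circ \eta_V \circ j(\lambda) = j(\lambda)$ and
  \begin{equation*}
    \rho \circ T(\rho) \circ TT(j(\lambda))
    = j(\lambda) \circ a_X \circ \mu_X
    = \rho \circ \mu_V \circ TT(j(\lambda)),
  \end{equation*}
  so $(V, \rho)$ is a module, and each $j(\lambda)$ is a module morphism by \eqref{eq:assoc}. If $f : \mathbf{Y} \to \bX$ is a module morphism, then $a_X \circ T(f) = f \circ a_Y$, and \eqref{eq:j-f} becomes the cowedge condition $j(\lambda) \circ f = j(\lambda(f \circ -))$.

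  \smallskip
  \emph{Step 2: $j$ is universal.}
  Let $t$ be an $\bM$-cowedge in $\lmod{\bT}$ with vertex $(Z, a_Z)$. Then $\kappa \mapsto t(\widehat{\kappa}) \circ \eta_X$ is a $W$-cowedge in $\cM$. Indeed, for $f : Y \to X$ we have
  \begin{equation*}
    t(\widehat{\kappa}) \circ \eta_X \circ f
    = t(\widehat{\kappa}) \circ T(f) \circ \eta_Y
    = t(\widehat{\kappa}(T(f) \circ -)) \circ \eta_Y,
  \end{equation*}
  and $\widehat{\kappa}(T(f) \circ \widehat{g}) = \kappa(f \circ g)$. Hence there is $h : V \to Z$ with $h \circ [\kappa] = t(\widehat{\kappa}) \circ \eta_X$ for all $\kappa$. By definition, $j(\lambda) = [\kappa]$ for the form $\kappa$ with $\widehat{\kappa} = \lambda(a_X \circ -)$. Since $a_X : \Free(X) \to \bX$ is a module morphism, it follows that
  \begin{equation*}
    h \circ j(\lambda)
    = t(\lambda(a_X \circ -)) \circ \eta_X
    = t(\lambda) \circ a_X \circ \eta_X
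    = t(\lambda).
  \end{equation*}
  This equation determines $h$, because the $j(\lambda)$ are jointly epic. Finally, $h$ is a module morphism, because the $T(j(\lambda))$ are jointly epic and
  \begin{equation*}
    h \circ \rho \circ T(j(\lambda))
    = t(\lambda) \circ a_X
    = a_Z \circ T(t(\lambda))
    = a_Z \circ T(h) \circ T(j(\lambda)).
  \end{equation*}
  Thus $(V, \rho)$, equipped with $j$, is the coend $\Nak_{\lmod{\bT}}(\bM)$.

  \smallskip
  \emph{Step 3: the two functors agree on morphisms.}
  Let $m : \bM \to \bM'$ be a module morphism, and mark the data attached to $\bM'$ with primes. The composite in the theorem sends $m$ to $\Nak_{\cM}(w)$, where $w \circ \pi = \pi' \circ L(m)$. By \eqref{eq:sharp}, we have $\widehat{g \circ w} = \widehat{g} \circ m$ for $g : W' \to X$. Hence \eqref{eq:on-morphisms} gives
  \begin{equation*}
    \Nak_{\cM}(w) \circ j(\lambda) = j'(\lambda(- \circ m)).
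  \end{equation*}
  This is the equation that defines $\Nak_{\lmod{\bT}}(m)$. Since the $j(\lambda)$ are jointly epic in $\cM$, the two morphisms coincide.
\end{proof}

\begin{remark}
  Lemma~\ref{lem:hat}(a) says that $\Free^{\ladj}(\bM) = W$. For $G = \Free^{\ladj}$ we have $G^{\rradj} = \Forg$, and \eqref{eq:can-def} reads $\can_G(\bM) \circ \Forg([\lambda]) = j(\lambda)$. So the isomorphism $\Nak_{\lmod{\bT}}(\bM) \to (V, \rho)$ provided by our proof is $\can_{\Free^{\ladj}}(\bM)$, the same one as in \cite{Shi}.
\end{remark}

\section{Monads without double adjoints}
\label{sec:exact}

\subsection{A formula for exact monads}

By the Eilenberg--Watts theorem, a linear functor between finite abelian categories has a left adjoint precisely when it is left exact, and a right adjoint precisely when it is right exact (see \cite[\S2.1]{FSS} or \cite[\S2.2]{Shi}). The functor $T^{\lladj}$ occurs neither in \S\ref{subsec:left-adjoint} nor in \eqref{eq:rho}. We can therefore dispense with it by taking \eqref{eq:rho} as the definition of the action.

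\begin{theorem}
  \label{thm:exact}
  Let $\bT$ be a linear exact monad on a finite abelian category $\cM$. For $\bM \in \lmod{\bT}$, put $V = \Nak_{\cM}(\bT^{\ladj} \otimes_{\bT} \bM)$. There is a unique morphism $\rho : T(V) \to V$ satisfying \eqref{eq:rho}, and $\bM \mapsto (V, \rho)$ is the Nakayama functor of $\lmod{\bT}$.
\end{theorem}

\begin{proof}
  Write $s(\kappa) : T(X) \to V$ for the right-hand side of \eqref{eq:rho}. For $f : Y \to X$ and $g : W \to T(Y)$, we have $(T(f) \circ g)^{\flat} = f \circ g^{\flat}$. Hence $s(\kappa) \circ T(f) = s(\kappa(f \circ -))$ by \eqref{eq:bracket}. This means that the transposes $X \to T^{\radj}(V)$ of the $s(\kappa)$ form a $W$-cowedge. It factors through a unique morphism $V \to T^{\radj}(V)$, whose transpose is the unique solution $\rho$ of \eqref{eq:rho}. The proof of Theorem~\ref{thm:main} used only \S\ref{subsec:left-adjoint}, equation \eqref{eq:rho} and the existence of $T^{\radj}$, so it applies without change.
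\end{proof}

\subsection{An example}

An exact monad need not have either of the two double adjoints.

\begin{example}
  Let $R = \bfk[x]/(x^n)$ with $n \ge 1$, and regard $\bfk = R/(x)$ as an $R$-module. Let $\cM$ be the category whose objects are the morphisms $u : X \to Y$ of $\lmod{R}$ with $xY = 0$, and whose morphisms are commutative squares. It is equivalent to the category of finite-dimensional left modules over $\left( \begin{smallmatrix} R & 0 \\ \bfk & \bfk \end{smallmatrix} \right)$. The exact functor $T(u) = (X \to 0)$ is a monad with $\mu = \id$ and $\eta_u = (\id_X, 0)$. Its adjoints are
  \begin{equation*}
    T^{\ladj}(u) = (X \twoheadrightarrow X/xX)
    \quad \text{and} \quad
    T^{\radj}(u) = (\ker(u) \to 0).
  \end{equation*}

  The functor $T^{\radj}$ sends the epimorphism from $\id : \bfk \to \bfk$ onto $(\bfk \to 0)$ to the morphism from the zero object to $(\bfk \to 0)$. Hence $T^{\rradj}$ does not exist for any $n$.

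  If $n = 1$, then $T^{\ladj}$ is exact, so Theorem~\ref{thm:main} applies although \cite[Theorem 4.5]{Shi} does not. If $n \ge 2$, then $T^{\ladj}$ sends the monomorphism $(\bfk \to 0) \to (R \to 0)$ given by $1 \mapsto x^{n-1}$ to a morphism whose second component $\bfk \to \bfk$ is zero. In this case $T^{\lladj}$ does not exist either, while Theorem~\ref{thm:exact} still applies.
\end{example}

\begin{thebibliography}{9}

\bibitem{Bor}
F.~Borceux, \emph{Handbook of categorical algebra 2: Categories and structures}, Encyclopedia of Mathematics and its Applications, vol.~51, Cambridge University Press, 1994.

\bibitem{BV}
A.~Brugui\`eres and A.~Virelizier, \emph{Quantum double of Hopf monads and categorical centers}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1225--1279.

\bibitem{EM}
S.~Eilenberg and J.~C. Moore, \emph{Adjoint functors and triples}, Illinois J. Math. \textbf{9} (1965), 381--398.

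\bibitem{FSS}
J.~Fuchs, G.~Schaumann and C.~Schweigert, \emph{Eilenberg-Watts calculus for finite categories and a bimodule Radford $S^4$ theorem}, Trans. Amer. Math. Soc. \textbf{373} (2020), 1--40; arXiv:1612.04561.

\bibitem{Mac}
S.~Mac~Lane, \emph{Categories for the working mathematician}, 2nd ed., Graduate Texts in Mathematics, vol.~5, Springer, 1998.

\bibitem{SW}
C.~Schweigert and L.~Woike, \emph{The trace field theory of a finite tensor category}, arXiv:2103.15772.

\bibitem{SS}
T.~Shibata and K.~Shimizu, \emph{Modified traces and the Nakayama functor}, arXiv:2103.13702.

\bibitem{Shi}
K.~Shimizu, \emph{Nakayama functor for monads on finite abelian categories}, arXiv:2208.08203.

\end{thebibliography}

\end{document}
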